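\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={14.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\foA}{\mathfrak{A}}
\newcommand{\foD}{\mathfrak{D}}
\newcommand{\foc}{\mathfrak{c}}
\newcommand{\fod}{\mathfrak{d}}
\newcommand{\foj}{\mathfrak{j}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shE}{\mathcal{E}}
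\newcommand{\shG}{\mathcal{G}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shZ}{\mathcal{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\Dalg}{\foD_{(X_\Sigma,H)}}
\newcommand{\Dcan}{\foD_{(X,D)}}

\begin{document}

\title[The tropical vertex for iterated blow-ups]{The Higher Dimensional Tropical Vertex for Iterated Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study log Calabi--Yau pairs obtained from a toric variety by successively blowing up general hypersurfaces in its boundary divisors. The centres are allowed to meet. We prove that the canonical scattering diagram of such a pair is given by the formula of Arg\"uz--Gross if and only if the curve classes produced by that formula are effective. This condition is not automatic, even for disjoint centres, and we give a fourfold for which the formula fails. We also give a different algorithm, which computes the canonical scattering diagram with no such condition and for a larger class of iterated blow-ups.
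\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a smooth projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic zero, and let $D$ be a simple normal crossing anticanonical divisor with a zero-dimensional stratum. Gross and Siebert \cite{GSwall} construct the mirror of $(X,D)$ from the \emph{canonical scattering diagram} $\Dcan$. Its walls lie in the tropicalization $B$ of the pair and record punctured Gromov--Witten invariants \cite{ACGS}. These invariants are hard to compute from their definition, so one would like an algorithm for $\Dcan$. For surfaces this is provided by \cite{GPS,GHK}. In higher dimensions the problem was taken up by Arg\"uz and Gross \cite{AG}. We recall their construction, in the generality in which we treat it.

\subsubsection{Blow-ups of toric varieties}\label{sss:setup}
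Let $\Sigma$ be a smooth projective fan in $M_\RR$, where $M\cong\ZZ^n$. Choose primitive generators $m_1,\dots,m_s$ of rays of $\Sigma$, with repetitions allowed. In the toric divisor of $m_j$ choose a general member $H_j$ of a complete base point free linear system, and assume that $H_j$ is non-empty and connected. Let
\begin{equation}\label{eq:X}
X\longrightarrow X_\Sigma
\end{equation}
be obtained by blowing up the strict transforms of $H_1,\dots,H_s$ in this order. Let $\shE_1,\dots,\shE_s$ be the exceptional divisors and $D$ the strict transform of the toric boundary. Then $B$ is identified with $M_\RR$, linearly on each cone of $\Sigma$.

\subsubsection{The toric scattering diagram}
For $a\in\ZZ^s$ write $x^a=\prod x_j^{a_j}$, and call $m(a)=\sum a_jm_j$ the \emph{slope} of this monomial. For a codimension one cone $\rho\in\Sigma$, let $w_j(\rho)$ be the degree of $H_j$ on the toric curve of $\rho$ if $m_j\in\rho$, and zero otherwise. The walls $(\rho,(1+x_j)^{w_j(\rho)})$ with $w_j(\rho)>0$ form the $j$-th \emph{widget}. By \cite[Thm.~5.6]{AG}, the widgets can be completed to a consistent diagram $\Dalg$ over $\QQ[[x_1,\dots,x_s]]$ by adding \emph{non-incoming} walls, that is, cones which do not contain the slopes of their monomials. The completion is unique up to equivalence.

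If $m(a)$ is tangent to $\sigma\in\Sigma$, let $\beta_{a,\sigma}\in N_1(X)$ be the following class. It has degree $a_j$ on $\shE_j$. Its degrees on the components of $D$ are the coordinates of $-m(a)$ in the generators of $\sigma$, and zero for rays outside $\sigma$. The diagram $\Upsilon(\Dalg)$ on $B$ is obtained by replacing $1+x_j$ with $1+x_j^{-1}$ on the widgets, and then giving each monomial $x^a$ on the cone $\sigma$ the curve class $\beta_{a,\sigma}$.

\subsection{Main results}
The main theorem of \cite{AG}, Theorem 6.1 there, asserts that $\Upsilon(\Dalg)$ is equivalent to $\Dcan$ when the $H_j$ are disjoint and no two distinct $m_j$ lie in a common cone. One would hope for the same statement without these assumptions. We show that both can be dropped, but that another one is needed.

Call $\Dalg$ \emph{effective} if $\beta_{a,\sigma}$ is effective whenever $x^a$ occurs in the logarithm of the product of the non-incoming wall functions at a general point of a wall in $\sigma$. Our main result, proved in \S\ref{sec:main}, is:

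\begin{theorem}\label{thm:main}
Let $(X,D)$ be any pair as in \eqref{eq:X}. Then $\Upsilon(\Dalg)$ is equivalent to $\Dcan$ if and only if $\Dalg$ is effective.
\end{theorem}

Effectivity does not follow from the hypotheses of \cite{AG}, so \cite[Thm.~6.1]{AG} needs this correction. In \S\ref{sec:example} we show that the failure cannot be repaired by reinterpreting $\Upsilon$ on the widgets:

\begin{theorem}\label{thm:counter}
There is a fourfold as in \eqref{eq:X}, with three disjoint centres and no two $m_j$ in a common cone, for which $\Upsilon(\Dalg)$ and $\Dcan$ differ at points outside the widgets.
\end{theorem}

We therefore give another algorithm, which needs no such condition. It applies to all \emph{towers} (Definition \ref{def:tower}). These are the pairs obtained from $X_\Sigma$ and an arrangement of general hypersurfaces by any sequence of blow-ups of strata, or of connected intersections of strata with the hypersurfaces or with earlier exceptional divisors. Towers include the pairs \eqref{eq:X}. They also allow infinitely near centres, centres in deeper strata, and centres which meet each other in excess dimension.

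\begin{theorem}\label{thm:tower}
Every tower $(X,D)$ has a semistable degeneration in which each two-dimensional stratum of the central fibre is a toric surface or a toric surface blown up at one boundary point. The canonical scattering diagram of any such degeneration is equivalent to the output $\foA$ of Construction \ref{constr:algorithm}, whose input consists of intersection numbers. The asymptotic diagram of $\foA$ is equivalent to $\Dcan$.
\end{theorem}

The proofs run as follows. In \S\ref{sec:canonical} we turn consistency at a simplest singular point of $B$ into an identity of automorphisms. In \S\ref{sec:algorithm} we solve this identity for the outgoing walls, and in \S\ref{sec:towers} we construct the degenerations. In \S\ref{sec:radiance} we deduce that $\Dcan$ always comes from \emph{some} consistent diagram in $M_\RR$ when $X$ is as in \eqref{eq:X}. In that diagram the factor $(1+x_j)^{w_j}$ is replaced by a product $\prod_i(1+g_{ji}x_j)$. Theorem \ref{thm:main} amounts to showing that effectivity forces $g_{ji}=1$, and the key point is that a sum of squares of series with rational coefficients cannot cancel.

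We do not know whether every pair with a toric model has a degeneration as in Theorem \ref{thm:tower}. Centres in more special position than those of a tower are not covered. As in \cite{AG}, diagrams are determined only up to equivalence.

\subsection{Related work}
Order by order completion of scattering diagrams is due to Kontsevich--Soibelman \cite{KS} and Gross--Siebert \cite{GSannals}. Our treatment of the factor $1+x$ in \S\ref{sec:algorithm} follows the treatment of slabs in \cite{GSannals} and \cite[App.~C]{GHKK}, where one also finds the device of following a wall backwards. Several ideas come from \cite{AG}. These are pushing singularities away by degenerating to the normal cone (as in \cite{GPS}), radiance, bounding curve classes by the last vertex \cite[Thm.~2.40]{AG}, and testing a singular joint with broken lines \cite[Lem.~4.19, 4.20]{AG}. We do not use \cite[Thm.~6.1]{AG}.

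For degenerations of K3 surfaces, Gross \cite{Gross} describes the canonical walls inductively by gluing. Goncharov \cite{Goncharov} compares them with the algorithm of \cite{GSannals}, and discusses higher dimensions. Keel and Yu \cite{KY} construct a scattering diagram for affine log Calabi--Yau varieties containing a torus by non-archimedean methods.

\section{Canonical scattering near a joint}\label{sec:canonical}

\subsection{Pairs and diagrams}
A \emph{pair} is a smooth $n$-fold $X$ with a simple normal crossing divisor $D=\sum D_i\sim-K_X$ having a zero-dimensional stratum. We assume that all intersections of the $D_i$ are connected, as is the boundary of each stratum of dimension at least two. In the \emph{absolute} case $X$ is projective. In the \emph{relative} case $X$ is projective and log smooth over an open neighbourhood $S$ of $0\in\AA^1$, the fibre $X_0\subseteq D$ is reduced, and all strata have connected fibres. These conditions imply the standing assumptions of \cite{GSwall}.

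The tropicalization $B\subset\bigoplus\RR D_i^*$ is a union of coordinate cones. We write $X_\sigma$ for the stratum of a cone $\sigma$ and $\Lambda_\sigma$ for its lattice of tangent vectors. In the relative case $X_0$ defines a \emph{height} function $t$ on $B$, and we put $B^+=\{t>0\}$. Cones meeting $B^+$, and their strata, are called \emph{vertical}; the others are \emph{horizontal}. In the absolute case $B^+=B$. The \emph{rank} of a point is the dimension of the smallest rational subspace containing it.

For a curve class $\beta$ put $u_\beta=\sum(D_i\cdot\beta)D_i^*$. Monomials on a maximal cone $\sigma$ are written $z^{(m,\beta)}$, with $m\in\Lambda_\sigma$ and $\beta\in N_1(X)$. Let $\rho$ be an interior facet of $\sigma$, with primitive normal $n_\rho$ positive on $\sigma$. Parallel transport across $\rho$, as in \cite[\S2.1]{AG}, is
\begin{equation}\label{eq:transport}
(m,\beta)\longmapsto(m,\beta)+\langle n_\rho,m\rangle\,(-u_{[X_\rho]},[X_\rho]).
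\end{equation}
We abbreviate $z^\beta=z^{(-u_\beta,\beta)}$. Fix a (relatively) ample divisor $A$, and call $A\cdot\beta$ the \emph{degree} of $z^\beta$.

A \emph{diagram} is a set of walls $(\fod,\exp(cz^\beta))$ with $c\in\QQ$ and $A\cdot\beta>0$, finitely many of each degree. Here $\fod$ is an $(n-1)$-dimensional rational cone which lies in a cone of $B$ and meets $B^+$, and $u_\beta\ne0$ is tangent to $\fod$. The wall is \emph{incoming} if $-u_\beta\in\fod$. For a point $b$ of rank $n-1$, let $f_b$ be the product of the functions of the walls containing $b$. Diagrams with the same $f_b$ are \emph{equivalent}. In the relative case $u_\beta$ has height zero, because $X_0\cdot\beta=0$.

\subsection{The canonical scattering diagram}
We use four known facts about $\Dcan$. They are reviewed in \cite[\S2]{AG}.

\begin{enumerate}
\item[(F1)] \cite[\S3]{GSwall} Each wall comes from a class $\beta$ and the type $\tau$ of an $(n-2)$-dimensional family of genus zero tropical maps with one leg, of contact order $u\neq0$. Let $\foc$ be the cone swept out by the vertex carrying the leg. The wall is $(\foc+\RR_{\ge0}u)\cap B$, and it has dimension $n-1$. Its function is $\exp(k_\tau N_{\tau,\beta}z^{(-u,\beta)})$. Here $k_\tau$ is a lattice index, and $N_{\tau,\beta}\in\QQ$ is the virtual number of punctured maps of class $\beta$ marked by $\tau$. We discard walls with $N_{\tau,\beta}=0$.
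\item[(F2)] \cite[Cor.~1.14]{GSintrinsic} For such a map, let $\beta_V$ be the class of the subcurve belonging to a vertex $V$ of $\tau$. Then $u_{\beta_V}$ is the sum of the contact orders of the edges and legs leaving $V$. In particular $u=u_\beta$.
\item[(F3)] \cite[Thm.~B]{GSwall} The diagram $\Dcan$ is consistent in the sense of \cite{GHS}.
\item[(F4)] \cite[Prop.~3.18]{GSwall} In the relative case, suppose that the fibres over $S\setminus\{0\}$ are pairs. After curve classes are pushed forward to $X$, their canonical diagram is equivalent to the \emph{asymptotic diagram} of $\Dcan$. This has the walls $(\fod\cap\{t=0\},f_\fod^{\ind\fod})$ for which the intersection has dimension $n-2$, where $\ind\fod=[\ZZ:t(\Lambda_\fod)]$.
\end{enumerate}

The exponent in (F4) accounts for multiplicities in the central fibre. A type $\tau'$ with face $\tau$ at height zero contributes to $N_{\tau,\beta}$ with multiplicity $\mu=[\ZZ:t(\Lambda_{\tau'})]$, and $k_\tau\mu=k_{\tau'}\ind\fod$. The exponent is not displayed in \cite[Thm.~2.38]{AG}, and equals $1$ in the application made there.

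By (F1), the classes occurring in $\Dcan$ are effective. Also $u$ is not in the span of $\foc$, for dimension reasons. Hence \emph{no wall of $\Dcan$ is incoming}.

\subsection{The local model}\label{ss:local}
Let $y\in B^+$ have rank $n-2$, and let $\omega$ be the smallest cone of $B$ containing it. Then $X_\omega$ is a point, a projective line or a surface.

\begin{definition}
The point $y$ is \emph{toric} if $X_\omega$, with its boundary, is a toric pair. It is \emph{nodal} if $X_\omega$ is the blow-up of a toric surface at one smooth point of the toric boundary, and its boundary is the strict transform. The pair $(X,D)$ is \emph{nodal} if every such $y$ is toric or nodal.
\end{definition}

Let $v_i$ be the ray generators of the toric variety just mentioned, indexed by the $D_i$ which cut out its boundary. In the nodal case let $E$ be the exceptional curve, and let $\xi$ be the generator belonging to the curve that is blown up. Divisors of characters give
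\begin{equation}\label{eq:relation}
\sum D_i|_{X_\omega}\otimes v_i+E\otimes\xi\sim0,
\end{equation}
where the last term is absent in the toric case.

Dividing a neighbourhood of $y$ by the rational span of $y$ gives a plane $\RR^2$. When $X_\omega$ is a surface, we identify it with the plane of the fan. Transport by \eqref{eq:transport} identifies all exponents near $y$ with one lattice $\shP$, provided that in the nodal case we do not cross the ray $\xi$. Let $p\mapsto\bar p\in\ZZ^2$ be induced by $(m,\beta)\mapsto m$. By \eqref{eq:transport} and \eqref{eq:relation}, there is no monodromy in the toric case. In the nodal case the anticlockwise monodromy is
\begin{equation}\label{eq:monodromy}
z^p\longmapsto z^px^{\det(\bar p,\xi)},\qquad x=(z^E)^{-1}.
\end{equation}
The exponent of $x$ projects to $\xi$.

There are rational numbers $\alpha_i$, zero if $D_i\supseteq X_\omega$ and positive otherwise, such that $A-\sum\alpha_iD_i$ is numerically trivial on $X_\omega$. In the toric case, use the lattice distances from an interior point of the moment polytope to its facets. In the nodal case write $A|_{X_\omega}=\bar A-\epsilon E$, with $\bar A$ ample on the toric surface, and choose the point at distance $\epsilon$ from the facet of $\xi$. This is possible because $A$ is positive on the strict transform of the $\xi$-orbit closure through the centre, so that the polygon has width greater than $\epsilon$.

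The function $\nu(m,\beta)=(A-\sum\alpha_iD_i)\cdot\beta$ is invariant under \eqref{eq:transport} near $y$. It is therefore a linear function on $\shP$, with discrete image, and $\nu(x)=0$.

Now take a diagram. For primitive $v\in\ZZ^2$, let $f_v$ be the product of the functions of the walls through $y$ which contain the ray $v$. A \emph{term on $v$} is a monomial occurring in $\log f_v$. A monomial $z^p=z^\beta$ with $\bar p=kv$ is \emph{entering}, \emph{parallel} or \emph{leaving} on $v$ according as $k>0$, $k=0$ or $k<0$. Since $\nu(z^\beta)=A\cdot\beta-\sum\alpha_i\langle D_i,u_\beta\rangle$, we have
\begin{equation}\label{eq:nudeg}
\nu\ge\deg\ \text{ if entering or parallel},\qquad \nu\le\deg\ \text{ if leaving}.
\end{equation}
For a leaving monomial, equality holds exactly when $u_\beta$ is tangent to $\omega$.

Put $F_v=f_v$, except that $F_\xi=xf_\xi$ in the nodal case. Put $\theta_v(z^p)=z^pF_v^{\det(\bar p,v)}$. Thus $\theta_\xi$ includes the monodromy \eqref{eq:monodromy}.

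\begin{definition}
The diagram is \emph{regular at $y$} if the following hold.
\begin{enumerate}
\item[(R1)] For each $K$, the series $F_v-1$ have altogether finitely many monomials with $\nu\le K$. All their monomials have $\nu>0$, apart from a summand $x$ in each of $F_{\xi}$ and $F_{-\xi}$ in the nodal case.
\item[(R2)] The anticlockwise ordered product $\Theta$ of the $\theta_v$ is the identity.
\end{enumerate}
Here $\Theta$ acts on the $\nu$-adic completion of $\QQ[\shP]$, with $1+x$ inverted in the nodal case.
\end{definition}

\subsection{Regularity of the canonical diagram}

\begin{lemma}\label{lem:positive}
Let $y$ be toric or nodal. Every term of $\Dcan$ at $y$ has $\nu\ge0$. Equality can occur only in the nodal case, for leaving terms on $\pm\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:nudeg} we need only consider a wall with monomial $z^\beta$ such that $\langle D_i,u_\beta\rangle>0$ for some $D_i\not\supseteq X_\omega$. As $\langle D_i,y\rangle=0$, the point $y$ lies in the cone $\foc$ of (F1). It lies in the interior of $\foc$ because it has rank $n-2$. So the subcurve of the vertex $V$ carrying the leg maps to $X_\omega$. The contact orders $u_1,\dots,u_l$ of the edges leaving $V$ satisfy $\langle D_i,u_k\rangle\ge0$ for all $D_i\not\supseteq X_\omega$. By (F2),
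\[
A\cdot\beta\ \ge\ A\cdot\beta_V=\sum\alpha_iD_i\cdot\beta_V\ \ge\ \sum\alpha_i\langle D_i,u_\beta\rangle .
\]
This says $\nu\ge0$. If equality holds, then $D_i\cdot\beta_V=\langle D_i,u_\beta\rangle$ for these $i$. The image of $u_\beta$ modulo $\Lambda_\omega$, which is non-zero, then equals $\sum(D_i\cdot\beta_V)v_i$. By \eqref{eq:relation}, this sum is zero in the toric case and a multiple of $\xi$ in the nodal case.
\end{proof}

\begin{proposition}\label{prop:regular}
For any pair, $\Dcan$ is regular at every toric or nodal point.
\end{proposition}

\begin{proof}
We first recall what (F3) says at $y$. Let $q\in\shP$ with $\bar q\ne0$. A \emph{broken line} for $q$ is a path in $\RR^2\setminus\{0\}$ which comes from infinity carrying $z^q$. It has velocity $-\bar p$ while it carries a multiple of $z^p$. On crossing a ray $v$ it replaces $z^p$ by a summand of $z^pF_v^{|\det(\bar p,v)|}$. For a point $P$ in an irrational direction, let $\vartheta_q(P)$ be the sum of the final monomials of the broken lines ending at $P$. Each coefficient of $\vartheta_q(P)$ is a step function of the argument of $P$.

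Consistency says that $\theta_v$ takes the limit of $\vartheta_q$ on the clockwise side of $v$ to its limit on the other side. If $\omega$ has codimension two this is the definition \cite[Def.~2.19]{AG}. Otherwise it is the compatibility of theta functions with wall crossing \cite[\S3]{GHS}, applied to the diagram localized at $y$. In particular:
\begin{equation}\label{eq:nojump}
\text{the coefficient of $z^p$ in $\vartheta_q$ does not jump across the ray $-\bar p$.}
\end{equation}

In the toric case let $\xi$ be any primitive vector. Put $\lambda(p)=\det(\xi,\bar p)$. Call the increase of $\nu$ along a broken line its \emph{cost}. By Lemma \ref{lem:positive} each bend has cost at least zero, and each bend off the line $\RR\xi$ has positive cost.

\smallskip
{\bf Step I. Cost zero in the nodal case.}
Take $q$ with $\lambda(q)=1$. A broken line of cost zero crosses $\RR\xi$ at most once. A summand $cz^p$ of $F_{\pm\xi}$ contributes $cz^{q+p}$ exactly on the sector between $\pm\xi$ and $-\bar q-\bar p$. By \eqref{eq:nojump}, $F_\xi$ and $F_{-\xi}$ have the same part with $\nu=0$. Grade it by writing $\bar p=k\xi$. By Lemma \ref{lem:positive}, for $F_{-\xi}$ this part is $1$ plus monomials with $k>0$, while for $F_\xi$ it is $x$ plus monomials with $k<1$. So it equals $1+x$.

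\smallskip
{\bf Step II. Finiteness.}
Let $K>0$, and suppose that the $F_v-1$ have finitely many monomials with $\nu<K$. For fixed $q$, the broken lines of cost $K$ which use only these monomials have finitely many final exponents. Indeed, they have boundedly many bends of positive cost. Between two such bends $\lambda$ is constant, so they cross $\RR\xi$ at most once. Every other broken line of cost $K$ has exactly one bend of positive cost.

For $v\ne\pm\xi$, the parts of $F_v$ and $\log f_v$ with $\nu=K$ differ by finitely many monomials in all. There are finitely many entering or parallel terms with $\nu=K$, by \eqref{eq:nudeg}. Take $q$ with $\bar q=\xi$. A leaving summand $cz^p$ of $F_v$ with $v\neq\pm\xi$ bends a broken line away from $\RR\xi$. It contributes a non-zero multiple of $z^{q+p}$ exactly on the sector between $v$ and $-\bar q-\bar p$. The ray $v$ is determined by $p$. By \eqref{eq:nojump}, $q+p$ must therefore be one of the finitely many final exponents of cost $K$ which arise in other ways. This proves finiteness off $\RR\xi$. In the toric case we conclude by changing $\xi$.

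In the nodal case take $\lambda(q)=1$ again. The argument of Step I now shows that the parts of $F_\xi$ and $F_{-\xi}$ with $\nu=K$ differ by finitely many monomials. By \eqref{eq:nudeg}, the first has finitely many monomials with $k\ge1$, and the second has finitely many with $k\le0$. So both are finite, and (R1) follows.

\smallskip
{\bf Step III. The product.}
By (R1) and the count in Step II, the $\vartheta_q(P)$ converge $\nu$-adically, uniformly in $P$. Base the product $\Theta$ at a point $P$ with $\lambda(P)>0$. Then $\Theta$ fixes every $\vartheta_q(P)$, and $\Theta\equiv\id$ modulo $\nu>0$. If $\Theta\ne\id$, the leading part of $\Theta-\id$ is a non-zero derivation which kills the leading parts of all $\vartheta_q(P)$. For $\lambda(q)>0$ the latter is $z^q$, and such $q$ generate $\shP$. This contradiction proves (R2).
\end{proof}

\section{Scattering at nodal points and an algorithm}\label{sec:algorithm}

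Given a diagram, let $c_\beta(b)$ be the coefficient of $z^\beta$ in $\log f_b$, extended by zero to points outside $B$. Let $y$ have rank $n-2$, and let $z^\beta$ be a leaving monomial at $y$. Its \emph{jump} is
\[
J(y,\beta)=c_\beta(y+\epsilon u_\beta)-c_\beta(y-\epsilon u_\beta),\qquad \epsilon>0\text{ small and general}.
\]
The second point lies in $B$ only if $u_\beta$ is tangent to $\omega$.

\begin{lemma}\label{lem:rule}
For a diagram which is regular at $y$, the jumps of degree $k$ are computed by a finite procedure from the entering and parallel terms of degree less than $k$. Moreover:
\begin{enumerate}
\item Suppose that these terms lie on one line, which in the nodal case is $\RR\xi$. Then the jumps of degree $k$ vanish off this line.
\item Suppose that $y$ is toric and $\bar p\ne0$. If the coefficients of $z^p$ in $\log f_v$ differ on the two rays parallel to $\bar p$, then $z^p$ is a product of at least two entering or parallel terms.
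\end{enumerate}
\end{lemma}

\begin{proof}
We determine the $F_v$ by induction on $\nu$, starting from (R1). Suppose that they are known below $K>0$, and let $\Theta'$ be the ordered product formed from the known parts. Let $\phi_v$ be the part of $F_v$ with $\nu=K$, and put $\partial_vz^p=\det(\bar p,v)z^p$.

In the toric case, (R2) reads
\begin{equation}\label{eq:toricrule}
\sum_v\phi_v\partial_v\equiv\id-\Theta'\pmod{\nu>K}.
\end{equation}
A monomial with $\bar p\ne0$ can occur on only two rays, entering on one and leaving on the other. So \eqref{eq:toricrule} gives the difference of its two coefficients. The same holds for $\log f_v$, whose part with $\nu=K$ differs from $\phi_v$ by known products.

In the nodal case let $\Phi_\pm=\sum_{\pm\lambda(v)>0}\phi_v\partial_v$, and let $\mu(z^p)=z^p(1+x)^{\det(\bar p,\xi)}$. With the product taken so that $\theta_\xi$ acts last, (R2) reads
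\begin{equation}\label{eq:nodalrule}
\Phi_++\mu\Phi_-\mu^{-1}+\frac{\phi_\xi-\phi_{-\xi}}{1+x}\,\partial_\xi\equiv\id-\Theta'\pmod{\nu>K}.
\end{equation}
Suppose that the entering and parallel terms with $\nu=K$ are given, and grade \eqref{eq:nodalrule} by $\lambda$. The part with $\lambda<0$ gives the leaving terms of $\Phi_+$. The part with $\lambda>0$ gives those of $\Phi_-$. The part with $\lambda=0$ gives $\phi_\xi-\phi_{-\xi}$.

Now grade $\phi_{\pm\xi}$ by writing $\bar p=i\xi$. Up to known terms, the part of $\log f_{-\xi}$ with $\nu=K$ is $\phi_{-\xi}/(1+x)$, expanded in powers of $x$. Its entering and parallel terms are those with $i\le0$, and they determine the part of $\phi_{-\xi}$ with $i\le0$. For $\log f_\xi$ we expand $\phi_\xi/(1+x)$ in powers of $x^{-1}$. Its entering and parallel terms are those with $i\ge0$, and they determine the part of $\phi_\xi$ with $i\ge1$. As the difference is known, so are $\phi_\xi$ and $\phi_{-\xi}$.

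In both cases the terms with $\nu\le K$ are determined by the entering and parallel terms with $\nu\le K$, which have degree at most $K$. Let $z^\beta$ be leaving of degree $k$. If $u_\beta$ is not tangent to $\omega$, then $\nu(z^\beta)<k$, and the jump is a coefficient we have just determined. If $u_\beta$ is tangent to $\omega$, then $y$ is toric, $\nu(z^\beta)=k$, and the jump is the difference given by \eqref{eq:toricrule} for $K=k$.

Statements (1) and (2) follow from the same induction. In (1) the right-hand sides involve only monomials tangent to the line. In (2) they are sums of products of at least two earlier terms.
\end{proof}

\begin{construction}\label{constr:algorithm}
Let $(X,D)$ be nodal, and put $\foA_0=\emptyset$. Given $\foA_{k-1}$, choose a finite rational subdivision of the cones of $B$ in which its walls are unions of cones. For each $(n-2)$-dimensional cone $\foj$ of the subdivision meeting $B^+$, pick $y\in\foj$ of rank $n-2$. Apply the procedure of Lemma \ref{lem:rule} to the entering and parallel terms of $\foA_{k-1}$ at $y$. Form $\foA_k$ by adding the walls
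\[
\big((\foj+\RR_{\ge0}u_\beta)\cap B,\ \exp(J(y,\beta)z^\beta)\big),\qquad A\cdot\beta=k .
\]
Put $\foA=\bigcup\foA_k$. The input consists of $B$, the classes of the curves $X_\rho$ and $E$, and their intersection numbers with $A$ and the $D_i$.
\end{construction}

\begin{theorem}\label{thm:algorithm}
Let $(X,D)$ be a nodal pair, absolute or relative. Then Construction \ref{constr:algorithm} is well defined. Every diagram which is regular everywhere and has no incoming walls is equivalent to $\foA$. In particular $\Dcan$ is equivalent to $\foA$.
\end{theorem}

\begin{proof}
Let $\foD$ be such a diagram; one exists by Proposition \ref{prop:regular}. Suppose that $\foD$ agrees with $\foA_{k-1}$ in degrees less than $k$. Then the procedure runs, and returns the jumps of $\foD$ of degree $k$.

There are no other jumps of degree $k$. Indeed, suppose $y$ lies in no $(n-2)$-dimensional cone of the subdivision. Then the terms of lower degree at $y$ lie on one line tangent to $\omega$ and agree on its two halves. On their own they are regular at $y$ and have no jumps, so the claim follows from Lemma \ref{lem:rule}.

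Let $\beta$ have degree $k$, and let $b\in B^+$ be a point of rank $n-1$ whose rational span contains $u_\beta\neq0$. The half-line $b-\RR_{\ge0}u_\beta$ has constant height. Its points have rank at least $n-2$, and at those of rank $n-2$ in $B$ the monomial $z^\beta$ is leaving towards $b$. The function $c_\beta$ vanishes far out on the half-line, because no wall is incoming. So $c_\beta(b)$ is the sum of the jumps along the half-line. This is also the coefficient of $z^\beta$ at $b$ for $\foA_k$.
\end{proof}

\begin{remark}
If a boundary curve of $X_\omega$ is blown up twice, the identity $F_\xi=F_{-\xi}$ is satisfied with $f_\xi=1+c(z^{E_1}+z^{E_2})+z^{E_1+E_2}$ for every $c$. This is why we must separate the singularities.
\end{remark}

\section{Pulling singularities apart: degenerations of towers}\label{sec:towers}

Let $P_1,\dots,P_s$ be lattice polytopes in $M_\RR^*$. Let $V_j\subseteq X_\Sigma$ be the open toric subvariety given by the cones on which $\min_{\chi\in P_j}\langle\chi,\cdot\rangle$ is linear. A general Laurent polynomial $\sum_{\chi\in P_j\cap M^*}c_{j\chi}z^\chi$ defines a hypersurface $G_j\subset V_j$.

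\begin{definition}\label{def:tower}
A \emph{tower} is a pair obtained from $X_\Sigma$ and its toric boundary by finitely many steps of the two kinds below. At each stage there is a list of \emph{sheets}, each with a type $j$. Initially the only sheet of type $j$ is $G_j$. At each step the sheets are replaced by their strict transforms.
\begin{enumerate}
\item[(T)] Blow up a stratum of the boundary, and add the exceptional divisor to the boundary.
\item[(N)] Choose a sheet $G$ of type $j$ and a stratum $X_\tau$, $\tau\ne0$, lying over $V_j$, such that $G\cap X_\tau$ is non-empty and connected. Blow up $G\cap X_\tau$ and take the strict transform of the boundary. The exceptional divisor is a new sheet of type $j$.
\end{enumerate}
\end{definition}

By Bertini's theorem, the boundary and the sheets defined near a given point have simple normal crossings. Each step preserves this, as well as the relation $K_X+D\sim0$. Step (T) is a star subdivision of the fan, and step (N) does not change the fan. The pairs \eqref{eq:X} are the towers in which $P_j\subset m_j^\perp$ is the polytope of $H_j$, and each $G_j$ is used once, with $\tau=\RR_{\ge0}m_j$.

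\begin{construction}\label{constr:push}
Let $\tau\neq0$ be a horizontal cone of a relative pair, and let $m$ be the sum of its generators. Let $v_1,\dots,v_l$ be the vertical ray generators which span a cone together with $\tau$. To \emph{push along $\tau$} is to blow up the strata of the cones $\tau+\RR_{\ge0}v_1,\dots,\tau+\RR_{\ge0}v_l$ in turn.

The new generators $v_i+m$ have height one, so the central fibre stays reduced. Afterwards they are the only vertical generators which span a cone with $\tau$. If $\tau$ is a ray, its coordinate function $d$ on $B$ is replaced by $\max(0,d-t)$, as one checks on generators.
\end{construction}

\begin{proposition}\label{prop:degeneration}
Every tower $X$ is the fibre over $1$ of a nodal relative pair $\shX$ for which $N_1(X)\to N_1(\shX)$ is injective.
\end{proposition}

\begin{proof}
{\bf Step I. The toric degeneration.}
Choose $h_j\colon P_j\cap M^*\to\NN$ such that every point $(\chi,h_j(\chi))$ is a vertex of the lower convex hull; a positive definite quadratic form will do. With $T$ the coordinate on $\AA^1$, consider the polynomials $\sum c_{j\chi}T^{h_j(\chi)}z^\chi$. The base ideal of their monomials on $V_j\times\AA^1$ is torus invariant and cosupported on $T=0$. Extend it to such an ideal on $X_\Sigma\times\AA^1$. Blow up these ideals, and resolve by toric blow-ups over $T=0$.

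Now apply semistable reduction \cite[Ch.~III]{KKMS} to the subfan spanned by the vertical rays, and join the result with the horizontal rays. This multiplies the $h_j$ by a common integer. We obtain a smooth fan $\widetilde\Sigma$, projective over $\AA^1$, with reduced central fibre and with $\Sigma$ at height zero. Over $V_j$ the $j$-th polynomial defines a general member $\shG_j$ of a base point free linear system. So the $\shG_j$ and the boundary have simple normal crossings. We remove from $\AA^1$ the finitely many $T\ne0$ for which this fails in the fibre. The value $T=1$ is not among them.

Each $\shG_j$ contains no fixed point and meets each vertical toric curve at most once. Indeed, on such a curve its equation is a monomial or the binomial of an edge of the lower hull, and these edges project to primitive segments.

\smallskip
{\bf Step II. The blow-ups.}
We perform the steps of the tower on the total space, using horizontal strata, and \emph{we push along $\tau$ before each step} (N). Pushing does not change the other fibres. At every stage a one-dimensional stratum maps isomorphically to a toric curve or is contracted to a fixed point, and the sheets of type $j$ map into $\shG_j$. Hence each sheet meets each vertical one-dimensional stratum at most once.

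Blowing up a stratum preserves nodality. Indeed, a vertical two-dimensional stratum of the blow-up is one of the following:
\begin{itemize}
\item an old one, possibly blown up at a corner;
\item a toric $\PP^1$-bundle over a one-dimensional stratum;
\item a plane over a zero-dimensional stratum.
\end{itemize}
In particular, after several such blow-ups, a two-dimensional stratum whose image has smaller dimension is toric.

Consider a step (N) following a push. A vertical two-dimensional stratum $\shX_\omega$ is changed only if $\rho=\omega+\tau$ is a cone of codimension one and the sheet meets $\shX_\rho$. In that case it is blown up at one smooth point of its boundary. The cone $\omega$ has a vertical generator, which must be one of the $v_i+m$. So the smallest cone containing $\omega$ before the push also contains $\tau$, and hence contains $\rho$. Thus $\shX_\omega$ is toric before the step, and nodal after it.

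Finally, the Picard group of $X$ is generated by boundary and exceptional divisors. These extend to $\shX$, which gives the injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Combine Proposition \ref{prop:degeneration}, Theorem \ref{thm:algorithm} and (F4).
\end{proof}

The intersection numbers needed here are combinatorial. If a one-dimensional stratum meets the preimage of $\shG_j$, it meets exactly one sheet of type $j$. A step (N) with centre through this point replaces that sheet by the new exceptional divisor. The degrees on the boundary divisors then follow from the divisors of characters.

\begin{example}
Let $X_\Sigma$ be Fano of dimension at least three, and let $G$ be a general anticanonical hypersurface. Blow up the intersections of $G$ with all boundary divisors in turn. This tower is not of the form \eqref{eq:X}. It resolves the pencil spanned by $G$ and the toric boundary, and $D$ is a fibre of the pencil. So Theorem \ref{thm:tower} computes the walls for the resulting degeneration of Calabi--Yau hypersurfaces, for instance of quintic threefolds.
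\end{example}

\section{Radiance and scattering in $M_\RR$}\label{sec:radiance}

From now on $X$ is as in \eqref{eq:X}. On $X$, and on the spaces constructed below, the Picard group is generated by the boundary divisors and the $\shE_j$. A toric divisor with piecewise linear function $\psi$ pulls back to $\sum\psi(v_i)D_i+\sum\psi(m_j)\shE_j$, where the $v_i$ are the ray generators. So, on a given cone, $z^\beta$ is determined by $a=(\shE_j\cdot\beta)_j$, and taking $\psi$ linear gives $u_\beta=-m(a)$. We write $z^\beta=x^a$, as in the introduction. By \eqref{eq:transport}, a monomial $x^a$ or a constant vector field is unchanged on crossing $\rho$ if it is tangent to $\rho$, or if the curve of $\rho$ meets no $\shE_j$.

\subsection{A double degeneration}
Let $r$ be the last coordinate on the fan of $X_\Sigma\times\PP^1$, and put $\zeta=(0,1)$. For $j=1,\dots,s$, push along $\RR_{\ge0}m_j$ with respect to the fibre over $0\in\PP^1$, and then blow up the strict transform of $H_j\times\PP^1$. The result is a tower $Z$. Over $\AA^1\subset\PP^1$ it is a degeneration of $X$, which iterates the one in \cite[\S3]{AG}. Its component $Z_\zeta$ is toric and meets no $\shE_j$.

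Let $\shZ$ be the nodal degeneration of $Z$ from Proposition \ref{prop:degeneration}, starting from a product $X_{\widetilde\Sigma}\times\PP^1$. We write points of its tropicalization as $(b,r,t)\in M_\RR\times\RR\times\RR_{\ge0}$, and consider only $r\ge0$. Let $T_j\subset M_\RR\times\RR_{\ge0}$ be the corner locus of $\min_\chi(\langle\chi,b\rangle+th_j(\chi))$. By adding general affine functions to the $h_j$, we arrange that no hyperplane contains facets of two different $T_j$.

Let $d_m(b,t)$ be the coordinate function on $\widetilde\Sigma$ of a horizontal generator $m$. Let $N_j$ be the number of $k\le j$ with $m_k=m_j$. By Construction \ref{constr:push}, the vertical curves meeting $\shE_j$ belong to the codimension one cones in the closure $W_j$ of
\begin{equation}\label{eq:W}
\{(b,r,t):\ (b,t)\in T_j,\ d_{m_j}(b,t)>N_j(r+t)\}.
\end{equation}
The nodal points are the points of $W_j$ of the appropriate rank at which $d_{m_j}=N_j(r+t)$. There $x=x_j$, and the ray $\xi$ points into $W_j$.

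\begin{lemma}\label{lem:radiance}
Up to equivalence, all canonical walls of $\shZ$ in $\{r>0\}$ are tangent to $\zeta$. Let $(b,t)$ have rank $n$, with $t>0$. As $r>0$ increases, $\log f_{(b,r,t)}$ is constant, except where the point leaves some $W_j$. This happens at most once, and there $f$ is multiplied by $x_j$.
\end{lemma}

\begin{proof}
The $W_j$ are tangent to $\zeta$, so $\zeta$ is invariant under transport. The vectors $u_\beta$ lie in $M$, so they preserve $r$. We argue by induction in Construction \ref{constr:algorithm}. If $\foj$ is tangent to $\zeta$, so are the walls it emits. Otherwise all earlier walls through $\foj$ lie on the line $\RR\bar\zeta$ of the local model. In the nodal case this line is $\RR\xi$, by \eqref{eq:monodromy}. By Lemma \ref{lem:rule}(1) the new walls lie on it too.

The joints met by the given half-line are transverse to $\zeta$. At each of them only two opposite rays occur, and (R2) says $F_v=F_{-v}$.
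\end{proof}

By (F4), the canonical functions $f^Z_{(b,r)}$ of $Z$ are products of limits of those of $\shZ$ as $t\to0$. A curve contributing to a wall of $Z$ in $\{r>0\}$ has degree zero on the fibre over $\infty$, so it lies in the fibre over $0$. These are therefore the walls of the relative pair $Z|_{\AA^1}$. Walls tangent to $\zeta$ have index one. So (F4) applies again, and for $b\in M_\RR$ of rank $n-1$ the canonical function of $X$ is $f_b=\lim_{r\to0}f^Z_{(b,r)}$. We also define
\[
\tilde f_b=\lim_{r\to\infty}f^Z_{(b,r)}.
\]
All limits are taken coefficientwise. The $\tilde f_b$ describe the canonical diagram of $Z$ localized at $\zeta$.

\subsection{The functions on the widgets}
Fix a relatively ample divisor $A_0$ on $X_{\widetilde\Sigma}\times\PP^1$. For $\sigma\in\Sigma$, let $\varphi_\sigma$ be a rational support function of $A_0|_{X_\Sigma}$ which vanishes on $\sigma$ and is positive elsewhere. Define the \emph{order}
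\[
\ord_\sigma(x^a)=\sum a_j\varphi_\sigma(m_j).
\]
For a monomial $x^a=z^\beta$ on $\sigma$ and tangent to $\sigma$, this equals $A_0\cdot\beta$.

Fix a cone $\rho$ of a widget. For a generator $m$ of $\rho$, let $m^*$ be the corresponding coordinate on $\Lambda_\rho$. Let $\shL$ be the ring of formal $\QQ$-linear combinations of monomials $x^a$ which have finitely many slopes, all in $\Lambda_\rho$, and finitely many terms below each degree. Degrees computed on different cones differ by a function of the slope, so the choice of cone does not matter. Order the monomials by slope, then by degree, then lexicographically. Every non-zero element of $\shL$ then has a least monomial, and $\shL$ is a domain. Call a series \emph{tame} if its monomials have positive order $\ord_\rho$ and its part of each order lies in $\shL$.

\begin{proposition}\label{prop:factor}
If $b$ lies in no widget, then $\log\tilde f_b=\log f_b$. If $b\in\rho$, then
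\begin{equation}\label{eq:factor}
\tilde f_b=e^h\prod_j\prod_{i=1}^{w_j(\rho)}(1+g_{ji}x_j),\qquad
f_b=e^h\prod_j\prod_{i=1}^{w_j(\rho)}(x_j^{-1}+g_{ji}).
\end{equation}
Here $h$ and the $g_{ji}-1$ are tame series depending on $b$, and $m_j^*$ vanishes on the slopes of $g_{ji}$. If $m(a)\in\rho$, then $x^a$ occurs in no $\log g_{ji}$ when $b$ is sufficiently close to $m(a)$.
\end{proposition}

\begin{proof}
The functions $f_b$ and $\tilde f_b$ are products over the rational hyperplanes $\Pi\neq\{t=0\}$ which contain $b$ and $\zeta$. By Lemma \ref{lem:radiance}, $\Pi$ makes the same contribution to $\log f_b$ and $\log\tilde f_b$, unless it contains a piece of some $W_j$ adjacent to $(b,0,0)$. This proves the first statement.

For $b\in\rho$ there are $w_j(\rho)$ hyperplanes of the exceptional kind for each $j$, one for each primitive segment in the edge of $P_j$ dual to $\rho$. Each has index one. It contributes a factor $F$ to $\tilde f_b$, and the factor $F/x_j$ to $f_b$.

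\smallskip
{\bf Step I. Bounds on slopes.}
Let $m$ be a generator of $\rho$, and $\overline\shD$ its divisor in $X_{\widetilde\Sigma}\times\PP^1$. Let $\shD'$ be the strict transform of $\overline\shD$ after any complete push or step of the construction. Its normal bundle is pulled back from $\overline\shD$. Indeed, a push along $m$ subtracts a fibre, a step (N) inside $\shD'$ subtracts the pull-back of $\shG_k$, and all other centres are transverse to $\shD'$. Hence there is a constant $C$ such that every effective class $\beta$ on $\shZ$ satisfies
\[
|\overline\shD\cdot\beta|\le C\,A_0\cdot\beta,\qquad \shD'\cdot\beta\ge-C\,A_0\cdot\beta .
\]

Let $x^a=z^\beta$ be a product of canonical terms on $\Pi$ near $(b,r,0)$. Then $A_0\cdot\beta=\ord_\rho(x^a)\ge0$. Suppose first that $r$ is small, and take the final $\shD'$. Then $\shD'\cdot\beta=-m^*(m(a))$, so
\begin{equation}\label{eq:upper}
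m^*(m(a))\le C\ord_\rho(x^a).
\end{equation}
Suppose next that $r$ is large, and put $a_m=\sum_{m_k=m}a_k$. If $m$ is one of the $m_k$, take $\shD'$ after the first push along $m$. Its function $\max(0,d_m-r)$ vanishes near our point, so $\shD'\cdot\beta=a_m$. Otherwise $a_m=0$. In both cases $\overline\shD\cdot\beta=a_m-m^*(m(a))$, so
\begin{equation}\label{eq:lower}
m^*(m(a))\ge-2C\ord_\rho(x^a).
\end{equation}

\smallskip
{\bf Step II. Factorization.}
The terms on the non-exceptional hyperplanes satisfy both bounds for every $m$, and have non-zero slope. So their sum is tame.

On an exceptional hyperplane, the monomials of $F$ satisfy \eqref{eq:lower}, and those of $F/x_j$ satisfy \eqref{eq:upper}. So the part of $F$ of each order lies in $\shL$. The part of order zero is $\alpha+\alpha'x_j$, with $\alpha$ and $\alpha'$ of slope zero. Neither $\log F$ nor $\log(F/x_j)$ has terms of slope zero, so $\alpha=\alpha'=1$.

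Since $m_j^*(m_j)=1$, we have $\shL=\shL_j[x_j^{\pm1}]$, where $\shL_j$ is the subring on whose slopes $m_j^*$ vanishes. Dividing by $1+x_j$ with remainder, order by order, gives $F=(1+gx_j)e^{h_\Pi}$. Here $g-1$ and $h_\Pi$ are tame, and the parts of $g$ lie in $\shL_j$. This proves \eqref{eq:factor}.

\smallskip
{\bf Step III. Absence of incoming terms.}
The series $\log g$ is the part of $\log(F/x_j)-\log F$ on whose slopes $m_j^*$ vanishes. By Lemma \ref{lem:radiance}, both logarithms are constant up to the nodal point. So by \eqref{eq:W}, each monomial $x^a$ of $\log g$ is carried by a canonical wall of $\shZ$ through $(b,m_j^*(b)/N_j,0)$. As $b\to m(a)$, this point tends to $(m(a),0,0)$. Only finitely many walls carry $x^a$, and none contains $(m(a),0,0)$, since none is incoming.
\end{proof}

Given a family of series indexed by the points $b$, call an exponent $a$ \emph{incoming} for the family if $x^a$ occurs for points $b$ arbitrarily close to $m(a)$.

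\begin{proposition}\label{prop:central}
Every exponent occurring in the family $\log\tilde f_b$ is a sum of incoming ones. There is a linear function $\kappa$ which is positive on these exponents and on $\NN^s\setminus\{0\}$, with finitely many of them below each bound. In the $\kappa$-adic completion the $\tilde f_b$ form a consistent diagram in $M_\RR$.
\end{proposition}

\begin{proof}
Near $\zeta$ the monomials $x^a$ are invariant under transport, and all joints of $Z$ are toric. So Proposition \ref{prop:regular} applies to them.

Suppose $x^a$ occurs at $b$ with degree $k$, and $a$ is not incoming. Then its coefficient changes at some joint on $b+\RR_{\ge0}m(a)$. By \eqref{eq:nudeg}, the degree of $x^a$ does not increase along this half-line. By Lemma \ref{lem:rule}(2) and \eqref{eq:nudeg}, $x^a$ is a product of terms of degree less than $k$. The first statement follows by induction.

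Define $\kappa$ as $\nu$ was defined in \S\ref{ss:local}, using the toric stratum $Z_\zeta$. As in \eqref{eq:nudeg}, we have $\kappa\ge\deg$ on incoming terms. Each $x_j$ is incoming, by \eqref{eq:factor}. This gives the second statement. Each coefficient in (R2) is now a finite sum, so (R2) also holds $\kappa$-adically.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write the logarithm of the function of $\Dalg$ at $b$ as $\sum_jw_j\log(1+x_j)+h'_b$. Here $h'_b$ collects the non-incoming walls, and $w_j=w_j(\rho)$ if $b$ lies in a codimension one cone $\rho$, and $w_j=0$ otherwise. The equivalence in question says
\begin{equation}\label{eq:goal}
\log f_b=\sum_jw_j\log(1+x_j^{-1})+h_b'.
\end{equation}
The exponents of $h'_b$ lie in $\NN^s$, so nothing cancels on the right. Since canonical classes are effective, \eqref{eq:goal} implies effectivity.

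Conversely, assume effectivity. The divisor $A_0-\sum\epsilon_j\shE_j$ is ample on $X$ for suitable $\epsilon_j>0$. So for $b\in\sigma$ the monomials of $h'_b$ satisfy
\begin{equation}\label{eq:effective}
\ord_\sigma(x^a)>\sum\epsilon_ja_j .
\end{equation}
In particular $h'_b$ is tame on the widgets. Put
\[
\delta_b=\log\tilde f_b-\sum_jw_j\log(1+x_j)-h'_b,\qquad s_{j,d}=\sum_i(g_{ji}-1)^d .
\]
On a widget cone $\rho$, formula \eqref{eq:factor} gives
\begin{equation}\label{eq:poles}
\delta_b=\sum_j\sum_{d\ge1}\frac{(-1)^{d-1}}{d}\,s_{j,d}\Big(\frac{x_j}{1+x_j}\Big)^d+h-h'_b .
\end{equation}
In each order this is a partial fraction decomposition over $\shL$. We have $\shL/(1+x_j)\cong\shL_j$, and $1+x_k$ is non-zero in this domain for $k\ne j$. Hence the part of $\delta_b$ of a given order determines the parts of the $s_{j,d}$ of that order.

Suppose we know that $\delta=0$. Then $s_{j,2}=0$. As the coefficients are rational, comparing least monomials in the lowest order gives $g_{ji}=1$. Then $h=h'_b$, and \eqref{eq:goal} follows from Proposition \ref{prop:factor}. It remains to prove $\delta=0$.

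\smallskip
{\bf Step I. Reduction to incoming exponents.}
Let $\shI$ be the set of incoming exponents of $\delta$, and let $\Gamma$ be the monoid generated by $\shI$ and $\NN^s$. By Proposition \ref{prop:central}, $\Gamma$ contains all exponents of both consistent diagrams. Write $\delta(a)$ for the coefficient of $x^a$ in $\delta$.

At a joint, subtract the two consistency relations and apply the Baker--Campbell--Hausdorff formula. This expresses $\sum_v\delta_v(a)x^a\partial_v$ as a sum of iterated brackets. Their entries are terms of $\Dalg$ or of $\delta$, with exponents adding up to $a$, and each bracket contains at least one term of $\delta$. If the sum vanishes, we say $\delta(a)$ is \emph{balanced} at the joint. Where $\delta(a)$ is balanced, it is constant along general lines in the direction $m(a)$.

By induction on $\kappa(a)$, if $a\notin\shI+\Gamma$ then $\delta(a)$ is balanced everywhere. It vanishes near $m(a)$, so it vanishes identically. Thus all exponents of $\delta$ lie in $\shI+\Gamma$. We suppose $\shI\ne\emptyset$ and derive a contradiction.

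\smallskip
{\bf Step II. A minimal incoming exponent.}
Let $a\in\shI$. For $b$ near $m(a)$, the monomial $x^a$ occurs in neither $\log f_b$ nor $h'_b$. By Proposition \ref{prop:factor}, $\delta_b(a)$ can then be non-zero only on a widget cone $\rho\ni m(a)$. There it is the coefficient of $x^a$ in
\begin{equation}\label{eq:Delta}
\sum_{j,i}\Big(\sum_{N\in\ZZ\setminus\{0\}}\frac{(-1)^{N-1}}{N}(g_{ji}^N-1)x_j^N-\log g_{ji}\Big).
\end{equation}
In particular $\ord_\rho(x^a)$ is a positive integer. Choose $a\in\shI$ and such a cone $\rho$, with $\delta_b(a)\neq0$ for $b\in\rho$ arbitrarily near $m(a)$, so that $K=\ord_\rho(x^a)$ is minimal. From now on, order means $\ord_\rho$.

For any other such pair $(a',\rho')$, the function $\varphi_\rho-\varphi_{\rho'}$ is linear. Hence
\[
\ord_\rho(x^{a'})=\ord_{\rho'}(x^{a'})+\varphi_\rho(m(a'))\ge K,
\]
with equality only if $m(a')\in\rho$. Also $\ord_\rho(x_j)\ge0$, with equality only if $m_j\in\rho$. By Step I, all terms of $\delta$ have order at least $K$, and those of order $K$ have slope in $\rho$.

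\smallskip
{\bf Step III. The leading part of $\delta$ is constant on $\rho$.}
Let $x^{a'}$ be a monomial of order $K$ occurring in $\delta$. We claim that, on the open star $\Star(\rho)$, the function $\delta(a')$ vanishes off $\rho$ and is constant on $\rho$. We use induction on $\kappa(a')$.

Consider a bracket from Step I at a joint in $\Star(\rho)$. It contains one term of $\delta$ of order $K$, which lies on $\rho$ by induction. Its other entries are terms of $\Dalg$ of order zero. These involve only the $x_j$ with $m_j\in\rho$, so by \eqref{eq:effective} they are widget terms, and lie on $\rho$ too. Terms on one hyperplane commute. Hence $\delta(a')$ is balanced on $\Star(\rho)$.

The star is stable under adding $\RR_{\ge0}m(a')$. Near $m(a')$, the function $\delta(a')$ vanishes off the widgets. So it vanishes on $\Star(\rho)\setminus\rho$, and balancing makes it constant on $\rho$.

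\smallskip
{\bf Step IV. The leading part of $\delta$ has no poles.}
Fix $j$ with $w_j(\rho)>0$. By \eqref{eq:poles} and Steps II and III, the $s_{j,d}$ vanish in orders below $K$, and their parts $s_{j,d}^K$ of order $K$ do not depend on $b\in\rho$.

If $d$ is maximal with $s_{j,d}^K\ne0$, then the slopes of $s_{j,d}^K$ lie in $\rho$. To see this, clear denominators in the part of \eqref{eq:poles} of order $K$. The result has slopes in $\rho$, and so does its reduction in $\shL_j$ modulo $1+x_j$. That reduction is a non-zero multiple of $s_{j,d}^K$ times a product of factors $1+x_k$, with $k\ne j$. The Newton polytope of slopes of this product contains $0$. Newton polytopes add under multiplication, and the assertion follows.

For a given $b$, let $K'$ be the lowest order occurring in the $g_{ji}-1$, and let $\gamma_i$ be their parts of that order. If $K'$ is finite, then $\sum\gamma_i^2\ne0$, because the coefficients are rational. So $2K'\ge K$, and $s_{j,d}^K=0$ for $d\ge3$.

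Suppose $s_{j,2}^K\ne0$. Then for every $b\in\rho$ we have $2K'=K$ and $s_{j,2}^K=\sum\gamma_i^2$. The least monomial of this sum is $x^{2a'}$, where $x^{a'}$ is the least monomial occurring in the $\gamma_i$. So $a'$ does not depend on $b$, and $m(a')\in\rho$. For every $b$ the monomial $x^{a'}$ occurs in some $\log g_{ji}$. Taking $b$ near $m(a')$ contradicts Proposition \ref{prop:factor}.

Hence $2K'>K$ for every $b$. Then $s_{j,1}^K$ is the part of order $K$ of $\sum_i\log g_{ji}$. It does not depend on $b$ and has slopes in $\rho$, so it also vanishes by Proposition \ref{prop:factor}.

Thus all $s_{j,d}$ vanish up to and including order $K$. So does \eqref{eq:Delta}, since $\sum_i(g_{ji}^N-1)$ and $\sum_i\log g_{ji}$ are linear combinations of the $s_{j,d}$. This contradicts the choice of $a$ in Step II.
\end{proof}

\begin{remark}
For the blow-up of $\PP^3$ along two lines, the classes listed in \cite[\S7]{AG} are effective. So Theorem \ref{thm:main} applies directly to that example, although its two rays lie in a common cone.
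\end{remark}

\section{Example: a fourfold for which the formula fails}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $M=\ZZ^4$, with basis $e_1,\dots,e_4$, coordinates $b_1,\dots,b_4$, and corresponding characters $z_1,\dots,z_4$. Put $v=-e_1+e_2+e_3$.

Start with a smooth projective fan in $\RR^3$ containing the cone $\tau=\langle e_1,v\rangle$. Star subdivide it at $e_2$ and $e_3$, and then at $Ne_2\pm e_3$ and $Ne_3\pm e_2$ for large $N$. Subdivide any cone spanned by two of $e_1,e_2,e_3$, and resolve singularities. None of this subdivides $\tau$. In the resulting fan $\Sigma'$, each cone containing $e_2$ or $e_3$ lies on one side of $\{b_1=0\}$.

Let $X_\Sigma=X_{\Sigma'}\times\PP^1$, and $m_j=e_j$ for $j=1,2,3$. Let $H_1$ be a general fibre of $z_4$ on the divisor of $e_1$. Let $H_2$ and $H_3$ be general fibres of $z_1$ on the divisors of $e_2$ and $e_3$. These data satisfy all the hypotheses of \cite{AG}.

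Put $G=(1+x_2)(1+x_3)$. We claim that $\Dalg$ has the following functions, and is trivial elsewhere.
\begin{center}
\begin{tabular}{ll}\hline
support & function\\ \hline
$b_1=0$ & $G$\\
$b_4=0,\ b_1>0$ & $1+x_1$\\
$b_4=0,\ b_1<0$ & $1+x_1G$\\ \hline
\end{tabular}
\end{center}
Indeed, both paths from $\{b_1,b_4>0\}$ to $\{b_1,b_4<0\}$ multiply the monomial with exponent $b\in M$ by $G^{b_1}(1+x_1G)^{b_4}$. So the diagram is consistent. Outside the widgets, the factors $1+x_j$ lie on cones not containing $e_j$. The remaining factor is
\begin{equation}\label{eq:extra}
\frac{1+x_1G}{1+x_1}=1+\frac{x_1}{1+x_1}(G-1).
\end{equation}
It is supported in $\{b_1\le0\}$, while its slopes have $b_1>0$. So all walls other than the widgets are non-incoming, which proves the claim.

Let $\rho\supset\tau$ be a maximal cone of $\Sigma'$. It is a cone of the first widget. Let $\omega\ni v$ be its facet opposite to $e_1$. As $\omega\not\subset\{b_1=0\}$, the surface $X_\omega$ is blown up only once, at the point of $H_1$ on the curve of $\rho$. So its points of rank two are nodal, with $x=x_1$, and near them the widgets reduce to $\rho$.

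The monomial $x_1^{-1}x_2x_3$ has slope $v$. No canonical wall is incoming, so no canonical wall near $v$ carries this monomial. Take a nodal point $y\in\omega$ close to $v$, and suppose that $\Dcan$ agrees with $\Upsilon(\Dalg)$ outside the widgets. Then at $y$ the only non-trivial rays are $\pm\xi$, and $F_{-\xi}=1+x_1G$. Proposition \ref{prop:regular} gives $F_\xi=F_{-\xi}$, that is, $f_\xi=G+x_1^{-1}$. But
\[
\log(G+x_1^{-1})=\log G+\frac{x_1^{-1}}{(1+x_2)(1+x_3)}-\cdots
\]
contains $x_1^{-1}x_2x_3$ with coefficient $1$. This is a contradiction.
\end{proof}

\begin{remark}
The failure of effectivity can be seen directly. On $\rho\cap\{b_1<0\}$, the logarithm of \eqref{eq:extra} contains $x_1^kx_2$ for every $k\ge1$. Its class is a fixed class minus $k$ times an exceptional curve over $H_1$, so it has negative degree for large $k$. The same happens in dimension three: omit $e_3$ and $H_3$, and use a plane fan containing $\langle e_1,-e_1-e_2\rangle$.

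This also locates the difficulty in the proof in \cite{AG}. There, the factor $g$ of \cite[Lem.~4.21]{AG} is carried across the discriminant locus term by term \cite[Rem.~6.3]{AG}. This requires $g$ to converge on both sides, and \eqref{eq:extra} does not. The canonical diagram of the example is still computed by Theorem \ref{thm:tower}.
\end{remark}

\end{document}
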